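\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Homogeneous one-dimensional Bose gas: finite size corrections in and beyond the Bogoliubov regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite size correction to the ground state energy of $N$ bosons with repulsive contact interactions on a ring, without assuming the validity of Bogoliubov's theory. We prove that this correction equals the Casimir energy of the Bogoliubov modes, evaluated at the exact speed of sound, up to a relative error $O(N^{-1/2}\ln^3N)$. The error is uniform in the length of the ring and in the coupling. Thus a single explicit function describes the correction from the almost ideal gas to the Tonks--Girardeau gas, including the crossover between the mean-field and the conformal behavior. We also obtain the corresponding shift in the speed of sound, defined through a small but finite compression of the ring.
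\end{abstract}

\maketitle

\section{Introduction}

One-dimensional Bose gases are a natural testing ground for many-body approximations, since the homogeneous gas with contact interactions was solved exactly by Lieb and Liniger \cite{LL}; see \cite{KBI,Rist} for reviews. For $N$ particles on a ring of length $L$ there is a single dimensionless coupling $\gamma$. The energy $E_\infty$ predicted by the thermodynamic limit is known in great detail \cite{Rist,TW}. The true ground state energy $E_0$ differs from it by a term which is not extensive, and which is much harder to control.

Castellanos \cite{Cast} analyzed this term, and its effect on the speed of sound, by assuming Bogoliubov's formalism and cutting off an infrared divergent integral at the momentum $\hbar/L$. De Rosi, Astrakharchik and Stringari \cite{DAS}, in the work closest to ours, evaluated instead the discrete Bogoliubov sum, which is governed by the variable $\gamma N^2$. They deduced corrections to the energy, the chemical potential and the speed of sound. Their energy agrees with numerical solutions of the Bethe equations at small $\gamma$, but no error bound is given. Notice that Bogoliubov's theory misses the third term in the weak coupling expansion of $E_\infty$ \cite{TW}, and this term exceeds the whole finite size correction when $\gamma\gg N^{-4/3}$.

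Controlled results concern particular limits. For regular potentials, Bogoliubov's theory and its corrections are proved in the mean-field limit, which here means $\gamma N^2$ fixed \cite{Seir,BPS}, and the leading order also in slowly growing volumes \cite{DN}. At fixed $\gamma$ and $N\to\infty$, conformal field theory and the Bethe ansatz give the correction $-\pi\hbar v/6L$, with $v$ the speed of sound \cite{CFT,KBI}. Expansions of this type were made rigorous for the XXZ chain, at fixed anisotropy, by Kozlowski \cite{Koz}. To our knowledge, no earlier result is uniform in the coupling.

In the present work we prove that, for all $N\ge2$, $L>0$ and $\gamma>0$,
\begin{equation}\label{intro}
E_0-E_\infty=-\frac{\hbar v}{L}\,h\Bigl(\frac{2mvL}{\hbar}\Bigr)\Bigl[1+O\Bigl(\frac{\ln^3N}{\sqrt N}\Bigr)\Bigr],
\qquad
h(z)=\frac1\pi\int_0^z\frac{t\sqrt{1-t^2/z^2}}{e^t-1}\,dt ,
\end{equation}
with an absolute constant in the error term. Here $m$ is the mass and $v$ is the exact speed of sound of the infinite system. The function $h$ is the one produced by the Bogoliubov sum of Ref.~\cite{DAS}. The new point is that it describes the exact energy at every coupling, however $\gamma$ varies with $N$.

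The proof uses the convex action of Yang and Yang \cite{YY}. The idea of expanding such an action around its continuum minimizer, and of differentiating along a transport of that minimizer, comes from the theory of log-gases \cite{SS}. We also use the elementary bound on the variance of an integer known as Yamada's condition \cite{Yam}.

\section{Ground state energy and Bethe's equations}

We set $\hbar=2m=1$ and consider, with periodic boundary conditions,
\begin{equation}
\hat H=-\sum_{i=1}^N\partial_{r_i}^2+2c\sum_{i<j}\delta(r_i-r_j),\qquad c>0,\quad n=\frac NL,\quad \gamma=\frac cn .
\end{equation}
The symbols $O$, $\lesssim$ and $\asymp$ (a two-sided bound) always involve absolute constants. Define
\[
\vartheta(t)=2\arctan\frac ct,\qquad K(t)=\frac{c}{\pi(t^2+c^2)},\qquad K_2(t)=2K+tK'=\frac{2c^3}{\pi(t^2+c^2)^2},
\]
with $\vartheta(0)=0$. Then $\vartheta'=2\pi(\delta-K)$. The kernels $K$ and $K_2$ are probability densities with Fourier transforms $e^{-c|p|}$ and $(1+c|p|)e^{-c|p|}$.

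We take the following facts from the exact solution \cite{LL,YY,Dor,KBI}. The ground state energy is $E_0=\sum_jk_j^2$, where $k_1<\dots<k_N$ is the unique ordered solution of
\begin{equation}\label{BA}
Lk_j=\sum_l\vartheta(k_j-k_l).
\end{equation}
The infinite system is described by functions on an interval $I=[-Q,Q]$. Write $Kf(x)=\int_IK(x-y)f(y)\,dy$ for any real $x$, and similarly $K_2f$. The operator $1-K$ on $I$ has a positivity preserving inverse. Let
\begin{equation}\label{Lieb}
Z-KZ=1,\qquad q-Kq=x,\qquad \sigma=\frac{LZ}{2\pi},\qquad w=\frac qZ .
\end{equation}
Here $Z\ge1$ is even and $q$ is odd. The condition $\int_I\sigma=N$ fixes $Q$ as a smooth function of $n$, and
\begin{equation}
E_\infty=\int_Ix^2\sigma(x)\,dx,\qquad v=2w(Q).
\end{equation}

Equations (\ref{Lieb}) can be rewritten, for $x\in I$, as
\begin{equation}\label{cont}
Lx=\int_I\vartheta(x-y)\sigma(y)\,dy,
\end{equation}
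\begin{equation}\label{weq}
w(x)+\int_IK(x-y)[w(x)-w(y)]Z(y)\,dy=x .
\end{equation}
We denote by $s(x)=\int_{-Q}^x\sigma$ the continuum counting function and by $X:[0,N]\to I$ its inverse. We also put
\[
d(x)=Q-|x|,\qquad \ell=\ln(2+Q/c),\qquad v_B=2\sqrt{cn},
\]
the last being Bogoliubov's speed of sound. We first need bounds on the infinite system which hold at all couplings.

\medskip
\emph{Comparison with a semicircle.} The function $c|p|/(e^{c|p|}-1)$ equals $1$ at the origin and is convex and decreasing to zero for $p>0$. By P\'olya's criterion \cite{Fel} it is the Fourier transform of a probability density $P$. The function $\Phi=Z1_I-KZ$ equals $1$ on $I$ and is negative outside. Comparing Fourier transforms,
\begin{equation}\label{polya}
(K_2-K)Z=P*\Phi\le1\quad\text{on }\mathbb R .
\end{equation}
Let $S(x)=\sqrt{Q^2-x^2}$ on $I$ and $S=0$ outside. We claim that
\begin{equation}\label{semi}
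S/c\le Z\le S/c+Z(Q)\quad\text{on }I ,
\end{equation}
which is a non-asymptotic form of the known semicircle law at weak coupling \cite{Hut}. Indeed, the Poisson integral of $S$ is $KS=\mathrm{Re}\sqrt{Q^2-(x+ic)^2}-c\ge S-c$, and the lower bound follows on applying $(1-K)^{-1}$.

For the upper bound we use the operator
\[
|\partial|f(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(x)-f(y)}{(x-y)^2}\,dy,
\]
whose symbol is $|p|$. Inside $I$ we have $|\partial|S=1$, while (\ref{polya}) says that $c|\partial|KZ\le1$. Hence $f=KZ-S/c$ obeys $|\partial|f\le0$ inside $I$, and cannot attain its global maximum there. Outside $I$ we have $0<f\le KZ(Q)=Z(Q)-1$. This proves (\ref{semi}).

\medskip
\emph{Bounds on derivatives.} Differentiating (\ref{weq}) gives
\begin{equation}\label{wprime}
Zw'+\int_IK'(x-y)[w(x)-w(y)]Z(y)\,dy=1 .
\end{equation}
This reads $(Z-\mathcal A)w'=1$, where $\mathcal Af(x)=\int_I|K'(x-y)|Z(y)\int_{\min(x,y)}^{\max(x,y)}f(t)\,dt\,dy$. Integrating first over $x$, we find
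\[
\int_I\mathcal A|f|\le\int_I|f|\,KZ=\int_I|f|(Z-1).
\]
Thus $Z^{-1}\mathcal A$ is a positive strict contraction of $L^1(I,Z\,dx)$, and $(Z-\mathcal A)^{-1}$ preserves positivity. Since $\mathcal A1=(2K-K_2)Z$, Eq.~(\ref{polya}) gives $(Z-\mathcal A)(w'-\frac12)=\frac12(Z-K_2Z)\ge0$. Therefore $w'\ge\frac12$.

Next let $R_\pm=(1-K)^{-1}K(\cdot\mp Q)>0$. Differentiating (\ref{Lieb}) and integrating by parts yields the standard relations
\[
Z'=-Z(Q)(R_+-R_-),\qquad q'=Z-q(Q)(R_++R_-).
\]
Since $\int_IR_\pm=Z(Q)-1$, the integral of the second one is the familiar identity
\begin{equation}\label{Gal}
vZ(Q)^2=2\pi n .
\end{equation}
Together they also give
\[
Z(1-w')=Z(Q)\bigl\{[w(Q)-w]R_++[w(Q)+w]R_-\bigr\}.
\]
Both square brackets are at least $d/2$, because $w'\ge\frac12$. Hence $w'\le1$ and $d\,Z(Q)(R_++R_-)\le Z$, so that $|Z'|\le Z/d$. Moreover $|K'|\le K/c$ implies $|Z'|\le Z/c$. Finally we differentiate (\ref{wprime}) and use $|tK''|\lesssim K/c$. Altogether,
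\begin{equation}\label{reg}
\tfrac12\le w'\le1,\qquad Q\le v\le2Q,\qquad |w''|\lesssim\frac1c,\qquad \frac{|\sigma'|}{\sigma}\le\frac1{\max(d,c)} .
\end{equation}

Integrating (\ref{semi}) and using (\ref{Gal}), we obtain $\pi Q/4c\le Z(Q)^2\le\pi Q/2c+2Z(Q)$. Hence $Z(Q)^2\asymp1+Q/c$. Now use (\ref{semi}) for $d\ge c$ and $|Z'|\le Z/c$ for $d\le c$ to conclude that
\begin{equation}\label{size}
Z^2\asymp\frac{(Q+c)(d+c)}{c^2},\qquad n\asymp\frac{Q(Q+c)}c,\qquad v\asymp Q\asymp n\min(\sqrt\gamma,1).
\end{equation}
In particular $\ell\asymp\ln(2+1/\gamma)$.

\medskip
\emph{Comparison with Bogoliubov's values.} We have $\iint_{I^2}(x-y)K'(x-y)Z(x)Z(y)=2\int_IxZZ'$. With $K_2=2K+tK'$ and (\ref{Gal}) this gives
\[
\int_IZ(Z-K_2Z)=2\int_IZ-2QZ(Q)^2=4\pi n\,(1-Q/v).
\]
The left side is the quadratic form $\frac12\iint_{\mathbb R^2}K_2(x-y)[f(x)-f(y)]^2$ at $f=Z1_I$. Split $f$ into $Z(Q)1_I$ and a continuous remainder. Since $\int|t|^jK_2\lesssim c^j$ for $j=1,2$, the form is $\lesssim cZ(Q)^2+c^2\int_IZ'^2\lesssim(Q+c)\ell$. By (\ref{size}),
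\begin{equation}\label{vQ}
0\le v-Q=\int_I(w'-\tfrac12)\lesssim c\ell .
\end{equation}

Now let the length take values $\lambda\in(0,L]$, at fixed $N$ and $c$. Equation (\ref{cont}) reads $\lambda X_\lambda(s)=\int_0^N\vartheta(X_\lambda(s)-X_\lambda(t))\,dt$. Its derivative shows that $-\lambda\,\partial_\lambda X_\lambda$, as a function of $x=X_\lambda(s)$, solves (\ref{weq}), whose solution is unique. Hence
\[
\partial_\lambda\bigl(\sqrt\lambda\,X_\lambda\bigr)=-\lambda^{-1/2}\bigl[w_\lambda(X_\lambda)-X_\lambda/2\bigr].
\]
The bracket is nondecreasing in $s$. Therefore the increments of $\sqrt\lambda X_\lambda$ in $s$ do not increase with $\lambda$.

As $\lambda\to0$ we have $Q/c\to\infty$ and $cZ(Q)/Q\to0$. Then (\ref{semi}) shows that $\sqrt\lambda X_\lambda\to\sqrt L\,X_B$, where $X_B$ is the inverse counting function of the density $\sigma_B=(L/2\pi c)\sqrt{v_B^2-x^2}$. Using (\ref{vQ}) at $s=N$, we conclude that
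\begin{equation}\label{contr}
X'\le X_B',\qquad 0\le v_B-Q=\int_0^L\frac{v_\lambda-Q_\lambda}{2\sqrt{\lambda L}}\,d\lambda\lesssim c\ell .
\end{equation}

\medskip
\emph{Location of the roots.} We turn to the finite system. Put $\bar x_j=\int_{j-1}^jX(s)\,ds$, $\xi_j=k_j-\bar x_j$ and $T_a=\sum_{j>a}\xi_j$, so that $T_0=T_N=0$. Sum (\ref{BA}) over $j>a$ and integrate (\ref{cont}) over $s>a$. Since $\vartheta$ is odd, and convex on $(0,\infty)$, Jensen's inequality gives
\begin{equation}\label{tail}
LT_a\le\sum_{j>a\ge l}\bigl[\vartheta(k_j-k_l)-\vartheta(\bar x_j-\bar x_l)\bigr]=-\sum_{j>a\ge l}A_{jl}(\xi_j-\xi_l).
\end{equation}
Here $A_{jl}>0$ is the average of $2\pi K(x_j-x_l)$ along the segment of ordered configurations joining $\bar x$ to $k$. It decreases in $j$ and increases in $l$.

Choose $a$ so that $T_a$ is maximal. All the sums $\xi_{a+1}+\dots+\xi_b$ are then nonnegative, and all the sums $\xi_b+\dots+\xi_a$ are nonpositive. Summation by parts gives $\sum_{j>a}A_{jl}\xi_j\ge0\ge\sum_{l\le a}A_{jl}\xi_l$, so the right side of (\ref{tail}) is nonpositive. Hence $T_a\le0$ for every $a$.

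The cases $a=1$ and $a=N-1$ show that all the roots lie inside $I$. A further summation by parts gives $\sum_j\xi_j(k_j+\bar x_j)\le0$, that is,
\begin{equation}\label{sign}
E_0\le\sum_j\bar x_j^2<E_\infty .
\end{equation}

\medskip
\emph{An exact formula for the correction.} Let $\nu=\sum_j\delta_{k_j}-\sigma1_I\,dx$ and $D(x)=\nu((-\infty,x])$. The function $D$ vanishes outside $I$. Set $W(x,y)=[w(x)-w(y)]\vartheta(x-y)$. Multiply (\ref{BA}) by $w(k_j)$ and sum, multiply (\ref{cont}) by $w\sigma$ and integrate, and subtract. The result is
\[
\int\Bigl[Lxw(x)-\int_IW(x,y)\sigma(y)\,dy\Bigr]d\nu(x)=\frac12\iint W\,d\nu\,d\nu .
\]
By (\ref{cont}) and (\ref{weq}), the bracket has derivative $Lx$. As $\nu$ has zero mass, the left side is $L(E_0-E_\infty)/2$. On the right we integrate by parts, using $\partial_x\partial_yW=2\pi KM-2\pi w'\delta(x-y)$, where
\begin{equation}\label{M}
M(x,y)=w'(x)+w'(y)-\frac{2(x-y)[w(x)-w(y)]}{(x-y)^2+c^2}.
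\end{equation}
Extend $w$ to the real line with slope $\frac12$ outside $I$. Then $|M|\le2$ and $\int_{\mathbb R}K(x-y)M(x,y)\,dy=w'(x)$. For any bounded symmetric weight $G$ define
\[
\mathcal Q_G[D]=\iint_{\mathbb R^2}K(x-y)G(x,y)[D(x)-D(y)]^2\,dx\,dy .
\]
We arrive at
\begin{equation}\label{exact}
E_0-E_\infty=-\frac{2\pi}L\Bigl[\int_I w'D^2-\iint_{I^2}KM\,D(x)D(y)\Bigr]=-\frac\pi L\,\mathcal Q_M[D].
\end{equation}
No extensive term is left in this expression.

\medskip
\emph{Rigidity of the roots.} For an arbitrary ordered configuration $k$ in $I$, consider $F=\frac\pi2\mathcal Q_1[D]=\pi\int_I(D^2-D\,KD)$. Using $\vartheta'=2\pi(\delta-K)$ and (\ref{cont}),
\[
\partial_{k_j}F=2\pi\bigl[KD(k_j)-j+\tfrac12+s(k_j)\bigr]=Lk_j-\sum_l\vartheta(k_j-k_l).
\]
Thus $F$ is the Yang--Yang action up to a constant. Its Hessian form $L\sum_j\zeta_j^2+2\pi\sum_{j<l}K(k_j-k_l)(\zeta_j-\zeta_l)^2$ is positive, so the Bethe roots minimize $F$. We compare them with the points $X(j-\frac12)$, for which $D$ becomes the sawtooth $D_0=\lfloor s+\frac12\rfloor-s$. In particular $\mathcal Q_1[D]\le\mathcal Q_1[D_0]$.

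Let $\varphi(\tau)=\{\tau\}(1-\{\tau\})$, where $\{\tau\}$ is the fractional part. The function $\varphi$ is even and $\varphi'$ is odd. For $x,y\in I$ put $\tau=s(x)-s(y)$ and $\Delta=D(x)-D(y)$. The number $J=\Delta+\{\tau\}$ is an integer, and
\begin{equation}\label{integer}
\Delta^2=\varphi(\tau)+\varphi'(\tau)\Delta+\varepsilon,\qquad \varepsilon=J(J-1)\ge0,\qquad \Delta^2\le1+2\varepsilon .
\end{equation}
It follows that
\begin{equation}\label{dec}
\mathcal Q_G[D]=\iint_{I^2}KG\,(\varphi+\varepsilon)+2\int_Ib_GD+2\int_I\kappa_GD^2,
\end{equation}
where
\[
b_G(x)=\int_IKG\,\varphi'(\tau)\,dy,\qquad \kappa_G(x)=\int_{\mathbb R\setminus I}KG\,dy .
\]
The same formula holds for $D_0$ with $\varepsilon=0$, since then $|\Delta|<1$. We write $\kappa=\kappa_1$, and note that $\kappa\asymp c/(d+c)$ and $\int_I\kappa\lesssim c\ell$.

The function $\Lambda=D-D_0$ takes integer values and $|D_0|\le\frac12$, so $D^2-D_0^2\ge(|\Lambda|-1)_+^2$. Hence both terms of
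\[
\mathcal R=\iint_{I^2}K\varepsilon+2\int_I\kappa\,(D^2-D_0^2)
\]
have nonnegative integrands. Minimality says that $\mathcal R\le-2\int_Ib_1\Lambda$.

Suppose that $|G|\le2$ and that $|b_1|,|b_G|\le\beta\kappa$ for some function $\beta(x)\ge0$. From $2\beta|\Lambda|\le2\beta+\beta^2+(|\Lambda|-1)_+^2$ we get
\[
\mathcal R\le2\int_I\kappa\beta|\Lambda|\le\int_I\kappa(2\beta+\beta^2)+\mathcal R/2 .
\]
By (\ref{dec}), $|\mathcal Q_G[D]-\mathcal Q_G[D_0]|\le2\mathcal R+2\int_I\kappa\beta|\Lambda|$. Therefore
\begin{equation}\label{rigid}
\mathcal R+\bigl|\mathcal Q_G[D]-\mathcal Q_G[D_0]\bigr|\lesssim\int_I\kappa\,(\beta+\beta^2).
\end{equation}
This estimate removes the unknown roots from the problem.

\section{Finite size corrections and speed of sound}

Let $B(a)=\int_0^at\,dt/(e^t-1)$. This function is increasing and concave, with $B(\infty)=\pi^2/6$. Exchanging the order of integration, the function $h$ of (\ref{intro}) and the associated Casimir energy are
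\begin{equation}\label{h}
h(z)=\frac1{2\pi}\int_{-1}^1B\bigl(z\sqrt{1-t^2}\bigr)dt,\qquad \mathcal C(v)=-\frac vL\,h(vL).
\end{equation}
It follows that $0\le zh'\le h\le\pi/6$ and $h\asymp\min(z,1)$, and that
\begin{equation}\label{hlim}
h(z)=\frac z4+O(z^2),\qquad h(z)=\frac\pi6+O(z^{-2}).
\end{equation}

The link with Bogoliubov's theory is the Abel--Plana formula, which gives, for $p\in2\pi\mathbb Z/L$,
\[
\frac{cN(N-1)}L+\frac12\sum_{p\ne0}\Bigl[\sqrt{p^4+v_B^2p^2}-p^2-\frac{v_B^2}2\Bigr]=Nn^2\Bigl(\gamma-\frac{4\gamma^{3/2}}{3\pi}\Bigr)+\mathcal C(v_B).
\]
The left side is the energy used in Ref.~\cite{DAS}. Its summand is bounded near $p=0$ and decays as $p^{-2}$. The infrared divergence of Ref.~\cite{Cast} comes from an added counterterm proportional to $p^{-2}$, which is not needed in one dimension. We do not use this identity below. Instead we evaluate $E_0-E_\infty$ in three ranges of the coupling.

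\medskip
\emph{The range $N^{-4}\le\gamma\le N^{-1}$.} For $\mathcal K=K$ or $K_2$, any measurable $f$ with $|f|\le1$, and $x\in I$, we have
\begin{equation}\label{freeze}
\Bigl|\int_I\mathcal K(x-y)f\bigl(s(x)-s(y)\bigr)dy-\int_{\mathbb R}\mathcal K(t)f\bigl(\sigma(x)t\bigr)dt\Bigr|\lesssim\ell\,\kappa(x).
\end{equation}
This is trivial if $d=d(x)\le c$, since then $\kappa\asymp1$. Otherwise substitute $t=[s(x)-s(y)]/\sigma(x)$ in the region $|x-y|\le d/2$. By (\ref{reg}), the ratios $\sigma(y)/\sigma(x)$ and $t/(x-y)$ lie in $[1/e,e]$ and equal $1+O(|t|/d)$. As $|t\mathcal K'|\le4\mathcal K$, we get $\mathcal K(x-y)|dy|=\mathcal K(t)[1+O(|t|/d)]|dt|$. The error integrates to $O(c\ell/d)$, and the omitted tails of both integrals are $O(c/d)$. This proves (\ref{freeze}).

Write $w=x/2+u$, and accordingly $M=M_0+M_1$ in (\ref{M}). Then $KM_0=K_2/2$. Since $\varphi'$ is odd, (\ref{freeze}) gives $|b_1|,|b_{M_0}|\lesssim\ell\kappa$. Hence (\ref{rigid}) and (\ref{dec}) yield
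\[
\mathcal R\lesssim c\ell^3,\qquad \mathcal Q_{M_0}[D]=\frac12\iint_{I^2}K_2\,\varphi+O(c\ell^3).
\]
For the other part, $0\le u'\le\frac12$ implies $|M_1|\le1$ and $\iint_{\mathbb R^2}K|M_1|\le4\int u'=4(v-Q)$. By (\ref{integer}) and (\ref{vQ}),
\[
|\mathcal Q_{M_1}[D]|\le4(v-Q)+2\mathcal R\lesssim c\ell^3 .
\]
The Fourier series $\varphi(\tau)=\frac16-\sum_{j\ge1}\cos(2\pi j\tau)/(\pi j)^2$ gives, with $a=2\pi c\sigma$,
\[
\int_{\mathbb R}K_2(t)\varphi(\sigma t)\,dt=\frac16-\sum_{j\ge1}\frac{(1+ja)e^{-ja}}{\pi^2j^2}=\frac{B(a)}{\pi^2}.
\]
The last equality holds because both sides vanish at $a=0$ and have the same derivative. Applying (\ref{freeze}) with $f=\varphi$, we obtain from (\ref{exact})
\[
E_0-E_\infty=-\frac1{2\pi L}\int_IB(2\pi c\sigma)\,dx+O\Bigl(\frac{c\ell^3}L\Bigr).
\]

The integral equals $\int_0^NX'B(2\pi c/X')\,ds$. By concavity of $B$, the derivative of $t\mapsto tB(2\pi c/t)$ lies in $[0,\pi^2/6]$. By (\ref{contr}), $\int_0^N|X_B'-X'|=2(v_B-Q)\lesssim c\ell$. So we may replace $\sigma$ by $\sigma_B$, which turns the main term into $\mathcal C(v_B)$. Finally, $|\partial_v\mathcal C|\le\pi/3L$ and $|v-v_B|\lesssim c\ell$. Thus
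\begin{equation}\label{weak}
E_0-E_\infty=\mathcal C(v)+O(c\ell^3/L).
\end{equation}
In the present range $\ell\lesssim\ln N$ and $|\mathcal C(v)|\asymp\min(cn,\,n\sqrt\gamma/L)$. The relative error is therefore $O\bigl((\sqrt\gamma+N^{-1})\ln^3N\bigr)$.

\medskip
\emph{The range $\gamma\ge N^{-1}$.} Now $cL\ge1$. Put $\omega=1/(c\sigma)$. By (\ref{size}), $\omega\asymp L^{-1}[(Q+c)(d+c)]^{-1/2}$, and hence
\begin{equation}\label{omega}
\frac\omega\kappa\lesssim\frac1{cL}\le1,\qquad \omega(y)\lesssim\omega(x)\sqrt{1+\frac{|x-y|}c},\qquad \int_I\omega\lesssim\frac{Q}{L(Q+c)}\lesssim\frac v{N\sqrt\gamma}.
\end{equation}
Let $f$ have period $1$, zero mean and $|f|\le1$, and let $G=1$ or $G=M$. By (\ref{reg}) we have $|\partial_yG|\lesssim1/c$ on $I^2$, so $|\partial_y(KG/\sigma(y))|\lesssim K\omega(y)$. Integrating by parts against the bounded primitive of $f$,
\[
\Bigl|\int_IKG\,f(s(y))\,dy\Bigr|\lesssim K\omega(x)+c\sum_\pm K(x\mp Q)\,\omega(Q)\lesssim\omega(x).
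\]
This bounds $b_1$, $b_M$ and $\int_IKM\,D_0(y)\,dy$. In particular (\ref{rigid}) applies with $\beta\asymp\omega/\kappa$, and its right side is $O(\int_I\omega)$.

Likewise, $D_0^2-\frac1{12}$ is a periodic function of $s$ whose primitive vanishes at the integers. One more integration by parts gives $\int_Iw'D_0^2=v/12+O(\int_I\omega)$. Hence $\mathcal Q_M[D]=v/6+O(\int_I\omega)$, that is,
\begin{equation}\label{cft}
E_0-E_\infty=-\frac{\pi v}{6L}\Bigl[1+O\Bigl(\frac1{N\sqrt\gamma}\Bigr)\Bigr].
\end{equation}
By (\ref{hlim}) and (\ref{size}), replacing $-\pi v/6L$ by $\mathcal C(v)$ costs a relative error $O(N^{-2}+N^{-2}\gamma^{-1})$.

\medskip
\emph{The range $\gamma\le N^{-4}$.} Here elementary bounds suffice. The constant wave function gives $E_0\le cN(N-1)/L$. For a lower bound we use the Hall--Post decomposition \cite{HP}: the operator $(N-1)\hat H$ is a sum of $N(N-1)/2$ two-body Hamiltonians with coupling $c'=(N-1)c$. Each has lowest energy $8\theta^2/L^2$, where $\theta\tan\theta=c'L/4$ and $0<\theta<\pi/2$. Since $\theta\cot\theta\ge1-\theta^2/2$ and $\theta^2\le c'L/4$, this energy is at least $(2c'/L)(1-c'L/8)$. Thus
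\[
E_0=cN(N-1)/L+O(c^2N^3).
\]
Next, multiplying (\ref{cont}) by $x\sigma$ and integrating, we find
\[
E_\infty=\frac{cN^2}L-\frac1L\iint_{I^2}g(x-y)\sigma(x)\sigma(y),\qquad g(t)=c-t\arctan\frac ct\ge0 .
\]
As $\int g=\pi c^2/2$ and $\sigma\lesssim LQ/c$, the last term is $O(cNQ)$. Therefore
\[
E_0-E_\infty=-cn\,[1+O(N^3\gamma+N\sqrt\gamma)]=-cn\,[1+O(N^{-1})].
\]
By (\ref{hlim}) and $|v-v_B|\lesssim c\ell$, the last expression also describes $\mathcal C(v)$.

\medskip
Collecting the three ranges, we have proved our main result.

\medskip
\noindent\textbf{Theorem.} \emph{There is an absolute constant $C$ such that, for all $N\ge2$, $L>0$ and $c>0$, one has $E_0<E_\infty$ and}
\begin{equation}\label{main}
\Bigl|\frac{E_0-E_\infty}{\mathcal C(v)}-1\Bigr|\le C\times
\begin{cases}
N^{-1}, & \gamma\le N^{-4},\\
(\sqrt\gamma+N^{-1})\ln^3N, & N^{-4}\le\gamma\le N^{-1},\\
(N\sqrt\gamma)^{-1}+N^{-2}, & \gamma\ge N^{-1}.
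\end{cases}
\end{equation}
\emph{In particular, the left side is $O(\delta_N)$ at every coupling, with $\delta_N=N^{-1/2}\ln^3N$.}

\medskip
We now turn to the speed of sound. Reference \cite{Cast} defines it through the ground state pressure, which in our units amounts to $v^2=(2L^2/N)\,\partial_L^2E$. We keep $N$ and $c$ fixed and use a finite relative compression $0<\eta\le\frac12$:
\begin{equation}
v_\eta^2[E]=\frac2{N\eta^2}\bigl[E(L+\eta L)-2E(L)+E(L-\eta L)\bigr].
\end{equation}
By (\ref{size}), $\mathcal C(v)$ has comparable values at these three lengths. The theorem then gives, at every coupling,
\begin{equation}\label{soundall}
v_\eta^2[E_0]-v_\eta^2[E_\infty]=v_\eta^2[\mathcal C(v)]+O\Bigl(\frac{\delta_N|\mathcal C(v)|}{N\eta^2}\Bigr).
\end{equation}

For $\gamma\le1$ this can be made explicit. Since $0\le zh'\le h$, replacing $v$ by $v_B$ changes $\mathcal C$ by a relative amount $O(\ell\sqrt\gamma)$. With $z=v_BL=2N\sqrt\gamma$ we have $\mathcal C(v_B)=-16c^2N^2h(z)/z^3$ and $L\partial_L=\frac12z\partial_z$. Hence
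\[
L^2\partial_L^2\,\mathcal C(v_B)=-\frac{v_B}{4L}H(z),\qquad H=15h-7zh'+z^2h'' .
\]
The elementary bounds $|B''|\le B'$, $a^2B'\le\min(a,3)$ and $B\ge\frac34\min(a,1)$ imply $z^2|h''|\le4h$. Thus $H\ge4h>0$. Similarly $z^j|h^{(j)}|\lesssim h$ for $j\le4$, so the second difference reproduces the second derivative up to a relative error $O(\eta^2)$. We conclude that
\begin{equation}\label{sound}
\frac{v_\eta^2[E_0]-v_\eta^2[E_\infty]}{v_B^2}=-\frac{H(z)}{2Nz}\Bigl[1+O\Bigl(\eta^2+\frac{\delta_N+\ell\sqrt\gamma}{\eta^2}\Bigr)\Bigr].
\end{equation}
With the choice $\eta^4=\delta_N+\ell\sqrt\gamma$, the error vanishes as $N\to\infty$ and $\gamma\to0$, at any relative rate. In this regime the finite size of the ring lowers the speed of sound. The leading term of (\ref{sound}) is $-1/N$ for $z\ll1$ and $-5\pi/(8N^2\sqrt\gamma)$ for $z\gg1$.

As an illustration, take the parameters of Ref.~\cite{Cast}: $N=10^4$, $L=10^{-3}$\,m and $c=4a_{3D}/L^2$ with $a_{3D}=10^{-9}$\,m. Unlike that work, we hold $c$ fixed during the compression. Then $z=0.4$, and $H(z)\approx2z-z^2/2\pi$. The leading term of (\ref{sound}) corresponds to $\Delta v/v\approx-5\times10^{-5}$, whereas the conformal formula would give a shift ten times larger. We have not computed the constant $C$, so this figure carries no certified error bar.

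\section{Conclusions}

We have shown that the finite size correction to the ground state energy of the homogeneous one-dimensional Bose gas is always negative and is given by Eq.~(\ref{intro}), with a relative error that vanishes as $N\to\infty$ uniformly in the coupling. Neither condensation nor an infrared cutoff is assumed. The formula contains the mean-field self-interaction term $-cn$, the Bogoliubov crossover at $\gamma\sim N^{-2}$ and the conformal term $-\pi v/6L$ as special cases. Once the exact speed of sound is used, Bogoliubov's theory gives the finite size correction correctly even where it fails for the bulk energy.

We do not claim that the rate $N^{-1/2}\ln^3N$ is optimal. Also, the result for the speed of sound concerns a finite compression: the limit $\eta\to0$ at fixed $N$ would require bounds on derivatives of the error term, which we have not proved. Finally, our argument relies on the Bethe equations, so trapped gases will require other methods.

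\end{document}
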